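\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Continuous and analytic counterexamples to the Cantelli conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be independent standard Gaussian variables. With the flatness method of control theory, we construct nonconstant continuous functions $\varphi>0$ such that $X+\varphi(X)Y$ is Gaussian. This disproves the continuous form of the Cantelli conjecture. One example is uniformly continuous and another is entire. On the other hand, the conjecture holds for real analytic functions that attain their infimum.
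\end{abstract}

\section{Introduction}

The random variable
\begin{equation}\label{I1}
Z=X+\varphi(X)\,Y
\end{equation}
describes a signal $X$ observed through a noise whose size depends on the signal. Here $X$ and $Y$ are independent with law $\mathcal N(0,1)$, and $\varphi$ is a nonnegative measurable function. When $\varphi$ is constant, $Z$ is Gaussian. Cantelli \cite{Ca} asked in 1918 whether this can happen for any other $\varphi$, and the statement that it cannot became known as the Cantelli conjecture. An account of the contributions of Tortorici, Tricomi, Dudley and Letac is given in \cite{KK}. The link with Brownian stopping times is discussed in \cite{DRVY}.

For measurable functions, the conjecture was disproved by Kleptsyn and Kurtzmann \cite{KK}. They stop a Brownian motion at a fixed time if it then lies in a suitable Cantor set, and otherwise on a Root barrier \cite{Ro}. The function $\varphi$ obtained in this way is discontinuous, and they expressed the belief that the conjecture is true for continuous $\varphi$. As far as we know, this case has remained open.

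We settle it with a tool from control theory. In the flatness approach, a solution of an evolution equation is written as a series in the derivatives of a function of time, called the flat output. To drive a solution to rest, one multiplies the flat output of the free evolution by a Gevrey step function and sums the series again. This was done for the heat equation by Martin, Rosier and Rouchon \cite{MRR}, and for the linear Zakharov--Kuznetsov equation by Chen and Rosier \cite{CR}, whose null controllability argument is our starting point. We use it to turn approximate solutions of Cantelli's problem into exact ones.

It is convenient to work in a wider setting. Let $X$ be a random vector in $\R^d$ with a density $f$, let $Y$ be a standard Gaussian vector in $\R^d$ independent of $X$, and let $\sigma>0$. We study the equation
\begin{equation}\label{I2}
X+\varphi(X)\,Y\ \overset{\rm law}{=}\ X+\sigma Y,
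\end{equation}
with unknown $\varphi:\R^d\to[0,\infty)$. Cantelli's problem corresponds to $d=1$ and $f=\gamma$, where $\gamma(x):=(2\pi)^{-1/2}e^{-x^2/2}$. \\

Three questions are considered: \\[3mm]
1. (Continuous solutions) Does Cantelli's problem have a nonconstant continuous solution, and can such a solution have a limit at infinity?\\
2. (Analytic solutions) Does \eqref{I2} have a nonconstant analytic solution?\\
3. (Rigidity) Which assumptions on $\varphi$ or on $f$ force $\varphi$ to be constant?\\

The answer to the first question is positive.

\begin{theorem}\label{T1}
Let $X,Y$ be independent with law $\mathcal N(0,1)$, and let $\sigma,\varepsilon>0$. There is a nonconstant continuous function $\varphi:\R\to(0,\infty)$ such that $X+\varphi(X)Y$ has law $\mathcal N(0,1+\sigma^2)$ and, for some $C>0$,
\[
|\varphi(x)-\sigma|\le\min\big(\varepsilon,\,Ce^{-x^2/4}\big)\qquad\forall x\in\R.
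\]
In particular, $\varphi$ is bounded and uniformly continuous.
\end{theorem}

We call a function $\varphi:\R^d\to\R$ {\em entire} if it has a holomorphic extension to $\C^d$. The next theorem shows that even analyticity does not restore the conjecture, in any dimension.

\begin{theorem}\label{T2}
Let $d\ge1$, and assume that $f(x)\ge c\,e^{-C|x|^2}$ a.e. for some $c,C>0$. Then for all $\sigma,\varepsilon>0$, equation \eqref{I2} has a nonconstant entire solution $\varphi$ such that $\varphi>0$ and $|\varphi-\sigma|\le\varepsilon$ on $\R^d$.
\end{theorem}

The last theorem marks the limits of these two results.

\begin{theorem}\label{T3}
(i) Let $X,Y$ be independent with law $\mathcal N(0,1)$, and let $\varphi:\R\to\R$ be real analytic. If $X+\varphi(X)Y$ is Gaussian and $|\varphi|$ attains its infimum, then $\varphi$ is constant.

(ii) Let $d\ge1$ and let $f$ be any density. If \eqref{I2} has a measurable solution with $\PP(\varphi(X)\ne\sigma)>0$, then there are $c,C>0$ such that $\PP(\omega\cdot X>r)\ge c\,e^{-Cr^2}$ for all $r\ge0$ and all unit vectors $\omega$.
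\end{theorem}

A function as in Theorem \ref{T1} satisfies $\E\varphi(X)^2=\sigma^2$ and tends to $\sigma$, so it attains its infimum. By (i), it cannot be analytic. Theorem \ref{T2} and (ii) together show that Gaussian tails are the borderline case.

\begin{corollary}
Let $d\ge1$, $\sigma>0$, and let $f$ be proportional to $\exp(-|x|^\alpha/\alpha)$. If $0<\alpha\le2$, then \eqref{I2} has a nonconstant entire solution. If $\alpha>2$, then every measurable solution equals $\sigma$ a.e.
\end{corollary}

Let us describe the method. Equation \eqref{I2} says that a heat source carried by the graph of $T=(\sigma^2-\varphi^2)/2$ produces the same final temperature as a source carried by $\{t=0\}$. If the source is allowed to spread over several times above each point $x$, solutions are easier to find, and they can be approximated by rapidly oscillating graphs. The remaining error is cancelled {\em exactly} by a small control, given by flatness and located far from the oscillations. This control must in turn be produced by a change of $\varphi$. In Theorem \ref{T1}, it is absorbed by a free boundary. In Theorem \ref{T2}, it is replaced by new oscillations, and the process is repeated out to infinity.

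Section 2 contains the reformulation in terms of the heat operator and the construction of the controls. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries}

We write $\HH:=\partial_t-\Delta$, and $B_R$ stands for the closed ball of radius $R$ centered at $0$ in $\R^d$. The heat kernel is $K(x,t):=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$ for $t>0$, and $K(x,t):=0$ for $t\le0$. The symbol $*$ denotes convolution in $(x,t)$. The {\em marginal} of a measure on $\R^d\times\R$ is its image under $(x,t)\mapsto x$. Weak convergence of measures is tested against continuous functions.

For a measurable function $T$, let $\Gamma_T$ be the image of $f\,dx$ under $x\mapsto(x,T(x))$. Set
\[
\psi_\xi(x,t):=e^{i\xi\cdot x+|\xi|^2t},\qquad \xi\in\R^d.
\]
If $\varphi=\sqrt{\sigma^2-2T}$, conditioning on $X$ gives $\E e^{i\xi\cdot(X+\varphi(X)Y)}=e^{-\sigma^2|\xi|^2/2}\int\psi_\xi\,d\Gamma_T$. Hence \eqref{I2} is equivalent to
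\begin{equation}\label{M}
\int\psi_\xi\,d\Gamma_T=\int\psi_\xi\,d\Gamma_0\qquad\forall\xi\in\R^d.
\end{equation}
We will look for $T$ with $|T|\le\theta$, where
\begin{equation}\label{theta}
0<\theta<\min\big(\tfrac18,\ \tfrac12\sigma^2,\ \tfrac12\varepsilon\sigma\big).
\end{equation}
Then $\varphi>0$ and $|\varphi-\sigma|\le2|T|/\sigma\le\varepsilon$.

\begin{lemma}\label{L1}
Let $E\in L^1(\R^{d+1})$ vanish for large $|t|$, and assume that $\HH E$ is a finite measure. Then $\int\psi_\xi\,d(\HH E)=0$ for all $\xi\in\R^d$.
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(\R^d)$ equal $1$ near $0$, and test $\HH E$ against $\chi(x/R)\psi_\xi$. Since $(\partial_t+\Delta)\psi_\xi=0$, the result is $O(1/R)$. Let $R\to\infty$.
\end{proof}

The next proposition is the flatness step. The existence of a fundamental solution supported in a strip is due to Jones \cite{Jo}, and Littman \cite{Li} applied it to boundary control. We obtain it by the scheme of \cite{MRR} and \cite[Section 3]{CR}. Recall that a smooth function $z$ is Gevrey of order $s$ on an interval if $|z^{(i)}|\le C(i!)^s\varrho^{-i}$ there for all $i\ge0$ and some $C,\varrho>0$.

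\begin{proposition}\label{P1}
For every $\eta>0$, there is $\mathcal K\in L^1_{loc}(\R^{d+1})$, smooth outside the origin and vanishing for $t\notin[0,\eta]$, such that $\HH\mathcal K$ is the Dirac mass at the origin.
\end{proposition}
\begin{proof}
Let $\phi$ be Gevrey of order $3/2$, with $\phi=1$ on $(-\infty,\eta/2]$ and $\phi=0$ on $[\eta,\infty)$. An explicit choice is given in the proof of \cite[Theorem 1.1]{CR}. For $t>0$, put
\[
z(t):=\frac{\phi(t)}{\sqrt{4\pi t}},\qquad k(x,t):=\sum_{i=0}^\infty z^{(i)}(t)\frac{x^{2i}}{(2i)!}.
\]
The flat output $z$ is Gevrey of order $3/2$ on each compact subinterval of $(0,\infty)$. For $t$ in such an interval and complex $|x|\le L$, the inequalities $(i+n)!\le2^{i+n}i!\,n!$ and $(2i)!\ge(i!)^2$ give
\[
\Big|z^{(i+n)}(t)\frac{x^{2i}}{(2i)!}\Big|\le C_n\frac{(3L^2/\varrho)^i}{\sqrt{i!}}.
\]
Thus $k$ is smooth on $\R\times(0,\infty)$, and termwise differentiation gives $k_t=k_{xx}$. Clearly $k=0$ for $t\ge\eta$. For $0<t\le\eta/2$, we have $z^{(i)}(t)=(4\pi t)^{-1/2}(-4t)^{-i}(2i)!/i!$, so that $k(x,t)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$.

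Define $\mathcal K(x,t):=\prod_{j=1}^dk(x_j,t)$ for $t>0$, and $\mathcal K:=0$ for $t\le0$. This function solves the heat equation for $t>0$ and coincides with $K$ for $t\le\eta/2$.
\end{proof}

\begin{proposition}\label{P2}
Let $0<R<R'<R''$, $t_-<t_+$ and $\eta>0$. Set
\[
\Pi:=B_R\times[t_-,t_+],\qquad \Sigma:=\{R'\le|x|\le R''\}\times[t_-,t_++\eta].
\]
There are linear maps $\mathcal E$ and $\mathcal C$, defined on finite signed measures $\mu$ on $\Pi$, with the following properties.
\begin{enumerate}
\item[(i)] $\mathcal E\mu\in L^1(\R^{d+1})$ is supported in $B_{R''}\times[t_-,t_++\eta]$, the control $\mathcal C\mu\in C^\infty(\R^{d+1})$ is supported in $\Sigma$, and
\[
\HH(\mathcal E\mu)=\mu+\mathcal C\mu.
\]
\item[(ii)] If $\mu_k\to0$ weakly, then $\mathcal C\mu_k\to0$ in $C^1(\R^{d+1})$.
\item[(iii)] If $\mu$ has marginal zero, then $\int\mathcal C\mu(x,t)\,dt=0$ for all $x$.
\end{enumerate}
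\end{proposition}
\begin{proof}
Take $\chi\in C^\infty(\R^d)$ equal to $1$ on $B_{R'}$ and supported in $B_{R''}$, and let
\[
\mathcal E\mu:=\chi\,(\mathcal K*\mu),\qquad
\mathcal C\mu:=-2\nabla\chi\cdot\nabla(\mathcal K*\mu)-(\Delta\chi)\,(\mathcal K*\mu).
\]
As $\mathcal K*\mu$ is smooth for $|x|>R$, (i) follows from Proposition \ref{P1}. The map $\mathcal C$ has a smooth kernel, and a weakly null sequence $(\mu_k)$ is bounded in total variation. So $\mathcal C\mu_k$ is bounded in $C^2$ and tends to $0$ pointwise, which gives (ii). Finally, for $|x|>R$,
\[
\int(\mathcal K*\mu)(x,t)\,dt=\int_\Pi\Big(\int_0^\eta\mathcal K(x-y,t)\,dt\Big)d\mu(y,s).
\]
The integrand does not depend on $s$, and (iii) follows.
\end{proof}

We also need a version of the classical fact that graphs are dense among Young measures \cite{Yo}.

\begin{lemma}\label{L2}
Let $0\le R<\tilde R$, and let $\nu$ be a nonnegative measure on $B_{\tilde R}\times[t_-,t_+]$ with marginal $f\,dx$ on $B_{\tilde R}$. Assume that $\nu=\Gamma_T$ over $B_R$, where $T:B_R\to(t_-,t_+)$ is continuous. Then there are continuous functions $S_k:B_{\tilde R}\to(t_-,t_+)$, equal to $T$ on $B_R$, such that $\Gamma_{S_k}\to\nu$ weakly.
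\end{lemma}
\begin{proof}
Partition $B_{\tilde R}\setminus B_R$ into finitely many Borel sets $A_i$, and $[t_-,t_+]$ into finitely many nondegenerate intervals $I_j$, all of diameter at most $1/k$. Since $f\,dx$ has no atoms, $A_i$ splits into sets $A_{ij}$ with $\int_{A_{ij}}f=\nu(A_i\times I_j)$. Choose compact sets $A_{ij}'\subset A_{ij}$ with $\sum_{i,j}\int_{A_{ij}\setminus A'_{ij}}f\le1/k$. By Tietze's theorem, there is a continuous $S_k$ with values in $(t_-,t_+)$ which equals $T$ on $B_R$ and equals the midpoint of $I_j$ on $A_{ij}'$. The convergence follows from the uniform continuity of the test functions.
\end{proof}

\section{Continuous solutions}

In this section $d=1$ and $f=\gamma$. As in \cite{KK}, we place a part of the mass at an early time and the rest on a Root barrier. We describe the barrier through an obstacle problem, a point of view developed in \cite{CW}. The properties of the barrier that we need are proved below.

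Fix $\theta$ as in \eqref{theta}, and let $Q:=\R\times(-2\theta,\theta)$. Set
\[
p(x,t):=K(x,t+\tfrac12),\qquad \zeta(x,t):=\int_t^0p(x,s)\,ds.
\]
Then $p(\cdot,0)=\gamma$, $\HH\zeta=-\gamma$ and $\HH\zeta_+=-\gamma\one_{\{t<0\}}$, where $\zeta_+:=\max(\zeta,0)$. Since $\theta<1/8$,
\begin{equation}\label{plow}
p(x,t)\ge\tfrac13e^{-2x^2/3}\qquad\text{for }-\theta\le t\le0.
\end{equation}

Let $W^{2,1}_q$ be the space of functions $y$ with $y,y_x,y_{xx},y_t\in L^q$. We use the maximum principle in the following form, which is proved by multiplying by $y_+$. If $y\in W^{2,1}_2$ on a rectangle or a horizontal strip, $y\le0$ on the parabolic boundary, and $\HH y\le0$ a.e. on $\{y>0\}$, then $y\le0$. In convolutions, functions on $Q$ are extended by zero.

\begin{lemma}\label{L3}
For $F\in L^2(Q)\cap L^\infty(Q)$, there is a unique $w=w[F]\in\bigcap_{2\le q<\infty}W^{2,1}_q(Q)$ such that
\[
w\ge0,\qquad \HH w=-F\one_{\{w>0\}}\ge-F\ \text{ a.e.},\qquad w(\cdot,-2\theta)=\zeta(\cdot,-2\theta).
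\]
The functions $w$ and $w_x$ are continuous, and the following properties hold.
\begin{enumerate}
\item[(i)] If $y\in W^{2,1}_2$ has the same initial value as $w$, and $y\ge0$, $\HH y\ge-F$ on a strip $\R\times(-2\theta,s)\subset Q$, then $w\le y$ on this strip.
\item[(ii)] We have $w\ge\zeta+K*(\gamma-F)$, with equality on any strip $\R\times(-2\theta,s)\subset Q$ on which the right-hand side is nonnegative.
\item[(iii)] Let $c>0$ and $0<h\le1$. If $F\ge c$ and $w\le ch/3$ on $[x_0-1,x_0+1]\times[s,s+h]\subset Q$, then $w(x_0,s+h)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Existence follows from the usual penalization (see \cite[Chapter 1]{Fr}). Solve $\HH w_n=-F+n(-w_n)_+$ with the given initial value. Multiplication by $(-w_n)_+^{q-1}$ yields $\|n(-w_n)_+\|_{L^q}\le\|F\|_{L^q}$. Hence $(w_n)$ is bounded in $W^{2,1}_q(Q)$, and a subsequence converges locally uniformly to some $w\ge0$. The limit satisfies $\HH w\ge-F$, with equality on $\{w>0\}$. Moreover $w_t=w_{xx}=0$ a.e. on $\{w=0\}$. The continuity of $w$ and $w_x$ comes from the Sobolev embedding for $q>3$.

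On $\{w>y\}$ we have $w>0$, and so $\HH(w-y)\le0$. This gives (i) and uniqueness. The right-hand side in (ii) solves $\HH y=-F$, so (ii) follows from the maximum principle and (i). For (iii), consider
\[
y:=w-\tfrac c3\big(s+h-t+(x-x_0)^2\big).
\]
It is nonpositive on the parabolic boundary of the rectangle, and $\HH y=-F+c\le0$ on $\{y>0\}$. Hence $y(x_0,s+h)\le0$.
\end{proof}

We now choose the parameters. Let $c_\theta:=\int_0^\theta\int_2^3K(y,s)\,dy\,ds$, and fix $a\ge1$ with $4e^{-a}<c_\theta$. The functions
\[
\Psi_-(x):=3\,e^{2x^2/3-(|x|-a-3)_+^2},\qquad \Psi_+(x):=\frac{2\,e^{-(|x|-a-4)_+^2}}{\gamma(|x|+1)}
\]
are $O(e^{-x^2/4})$. For $\kappa>0$, put $t_0:=\kappa\Psi_+(a)=2\kappa/\gamma(a+1)$. We fix $\kappa$ so small that
\begin{equation}\label{kappa}
\kappa\le\tfrac12\gamma(a+3),\qquad \kappa\sup(\Psi_-+\Psi_+)<\tfrac12\theta,\qquad \int_0^{2t_0}p(a+2,s)\,ds<\kappa c_\theta.
\end{equation}
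The last condition can be met because the integral is equivalent to $4\kappa e^{-a-3/2}$ as $\kappa\to0$. Let
\[
F_0(x,t):=\gamma(x)-\kappa\one_{\{|x|<a,\ t>-\theta\}}.
\]
For $0<r\le1$ and $0<\beta\le\kappa$, set
\[
\Sigma:=\{a+2\le|x|\le a+2+r\}\times[-\theta,2t_0]\subset Q.
\]
Let $\mathcal G$ be the set of functions $g:\R^2\to\R$ which vanish outside $\Sigma$ and whose supremum norm and Lipschitz constant are at most $\beta$. It is convex, and compact for the uniform norm. For $g\in\mathcal G$, we have $F_0+g\ge\gamma/2$, and we write $w_g:=w[F_0+g]$. Lemma \ref{L3}(i), applied with $y=w_{g'}+K*|g-g'|$ and then with $g,g'$ exchanged, gives
\begin{equation}\label{stab}
\|w_g-w_{g'}\|_\infty\le\|g-g'\|_\infty\qquad\forall g,g'\in\mathcal G.
\end{equation}

\begin{proposition}\label{P3}
One can choose $r$ and $\beta$ so that, for every $g\in\mathcal G$, there is a continuous function $T_g:\R\to\R$ with
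\begin{equation}\label{barrier}
-\kappa\Psi_-\le T_g\le\kappa\Psi_+,\qquad \Sigma\subset\{w_g>0\}=\{(x,t)\in Q;\ t<T_g(x)\}.
\end{equation}
In addition, $w_g\in L^1(Q)$, and $w_g=\zeta$ for $t\le-\theta$.
\end{proposition}
\begin{proof}
{\em Step 1: bounds valid for all $r$ and $\beta$.} For $0<s\le2\theta$, we have
\[
\int_{|y|\le a+3}K(x-y,s)\,dy\le e^{-(|x|-a-3)_+^2}=\tfrac13e^{-2x^2/3}\Psi_-(x).
\]
The function $G:=\gamma-F_0-g$ is bounded by $\kappa$, and vanishes if $|x|>a+3$ or $t<-\theta$. Let $\ell:=\zeta+K*G$. Then $\ell=\zeta$ for $t\le-\theta$. For $-\theta<t\le0$, \eqref{plow} gives
\begin{align*}
\ell&\ge\tfrac13e^{-2x^2/3}\big(|t|-\kappa\Psi_-\big),\\
-\ell_t&=p-\kappa\int_{-a}^aK(x-y,t+\theta)\,dy+K*g_t\ge\tfrac13e^{-2x^2/3}\big(1-2\kappa\Psi_-\big)>0.
\end{align*}
By Lemma \ref{L3}(ii) and \eqref{kappa}, $w_g=\ell$ for $t\le-\theta/2$, and
\begin{equation}\label{early}
w_g>0\ \text{ for }t<-\kappa\Psi_-(x),\qquad \partial_tw_g<0\ \text{ for }-\theta<t<-\theta/2.
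\end{equation}
By Lemma \ref{L3}(i), $w_g\le\zeta_++K*|G|$. Thus $w_g\in L^1(Q)$, and $w_g\le\frac\kappa4e^{-(|x|-a-3)_+^2}$ for $t\ge0$. Applying Lemma \ref{L3}(iii) with $s=0$, $h=\kappa\Psi_+(x_0)$ and $c=\gamma(|x_0|+1)/2$, we get
\begin{equation}\label{late}
w_g\big(x_0,\kappa\Psi_+(x_0)\big)=0\qquad\forall x_0\in\R.
\end{equation}

{\em Step 2: a criterion for monotonicity.} In the open set $\mathcal O_g:=\{w_g>0,\ t>-\theta\}$, the function $\partial_tw_g+K*g_t$ solves the heat equation, so $\partial_tw_g$ is continuous there. Assume that
\begin{equation}\label{crit}
w_g>0\text{ and }\partial_tw_g<0\text{ in a neighborhood of }\operatorname{supp}g\cap\{t\ge-3\theta/4\}.
\end{equation}
We claim that $w_g$ is nonincreasing in $t$, and that $\partial_tw_g<0$ in $\mathcal O_g$.

For small $h>0$, consider $y(x,t):=w_g(x,t+h)-w_g(x,t)$ on $\R\times(-3\theta/4,\theta-h)$. It is initially negative by \eqref{early}. If $y(x,t)>0$, then $w_g(x,t+h)>0$, and by \eqref{crit} neither $(x,t)$ nor $(x,t+h)$ belongs to $\operatorname{supp}g$. Since $F_0$ does not depend on $t$ for $t>-\theta$, it follows that $\HH y\le0$ a.e. on $\{y>0\}$. Hence $y\le0$, which proves the monotonicity.

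The function $-\partial_tw_g$ is now a nonnegative solution of the heat equation in $\mathcal O_g\setminus\operatorname{supp}g$. Suppose that it vanishes at a point of this set. The vertical segment below that point lies in $\{w_g>0\}$. By the strong maximum principle, $\partial_tw_g$ vanishes along the segment until it meets $\operatorname{supp}g$ or $\{t=-\theta\}$. This contradicts \eqref{crit} or \eqref{early}, and the claim is proved.

{\em Step 3: choice of $r$ and $\beta$.} Condition \eqref{crit} is empty for $g=0$. By Lemma \ref{L3}(ii) and \eqref{kappa},
\[
w_0\big(\pm(a+2),2t_0\big)\ge\kappa c_\theta-\int_0^{2t_0}p(a+2,s)\,ds>0.
\]
By continuity and monotonicity, we can fix $r$ so that $w_0>0$ on $\Sigma$. Let $\mathcal U$ be a neighborhood of $\Sigma$ with compact closure in $\{w_0>0\}$. If $\beta$ is small, then $w_g>0$ on $\mathcal U$ for all $g\in\mathcal G$, by \eqref{stab}. The function $w_g-w_0+K*g$ then solves the heat equation in $\mathcal U$ and is bounded by $2\beta$. Interior estimates and the bound $|K*g_t|\le\beta$ give $|\partial_tw_g-\partial_tw_0|\le C\beta$ on a fixed smaller neighborhood of $\Sigma$. As $\partial_tw_0$ is continuous and negative in $\mathcal O_0$, we can fix $\beta$ so that \eqref{crit} holds for all $g\in\mathcal G$.

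Define $T_g(x)$ as the first zero of $w_g(x,\cdot)$. Then \eqref{barrier} follows from \eqref{early}, \eqref{late} and Step 2.

{\em Step 4: continuity of $T_g$.} Since $\{w_g>0\}$ is open, $T_g$ is lower semicontinuous. Fix $x_0$, let $s:=T_g(x_0)$, and let $h>0$ satisfy $s+3h<\theta$. On the segment $\{x_0\}\times[s,s+3h]$, the nonnegative function $w_g$ vanishes, and hence so does $\partial_xw_g$. This segment does not meet $\Sigma$.

Suppose that $w_g(\cdot,s+2h)>0$ on some interval $(x_0,x_1)$. If $x_1$ is close enough to $x_0$, the function $w_g(x,t)-w_g(x,t+h)$ solves the heat equation in $(x_0,x_1)\times(s,s+h)$, and it is positive by Step 2. It vanishes at $x=x_0$ together with its $x$-derivative, which contradicts Hopf's lemma. The same argument applies to the left of $x_0$.

Therefore $w_g(\cdot,s+2h)$ has zeros $x_-<x_0<x_+$ arbitrarily close to $x_0$. Let $c:=\gamma(|x_0|+1)/2$, and take $x_\pm$ within distance $1$ of $x_0$ and such that $w_g(\cdot,s+2h)\le ch$ on $[x_-,x_+]$. The maximum principle applies to $w_g-c(s+3h-t)$ on $[x_-,x_+]\times[s+2h,s+3h]$. It gives $T_g\le s+3h$ on $[x_-,x_+]$. Thus $T_g$ is also upper semicontinuous.
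\end{proof}

The barrier lies below $t_0$ over $[-a,a]$, and above $2t_0$ near $\pm(a+2)$. This leaves a time $t_0$ in which a control supported in $\Sigma$ can remove an error made over $[-a,a]$.

\begin{proof}[Proof of Theorem \ref{T1}]
Divide $[-a,a]$ into $N$ equal intervals. Since $\kappa<\gamma$ on $[-a,a]$, each such interval $I$ contains in its interior a closed interval $I'$ with $\int_{I'}\gamma=\kappa|I|$. Choose a continuous function $\chi_N:\R\to[0,1]$, supported in $(-a,a)$, which equals $1$ on the intervals $I'$ and vanishes elsewhere except on a set of measure at most $1/N$. Then
\begin{equation}\label{osc}
\gamma\chi_N\to\kappa\quad\text{weakly-}*\text{ in }L^\infty(-a,a).
\end{equation}
For $g\in\mathcal G$, define
\[
T_{g,N}:=(1-\chi_N)T_g-\theta\chi_N,\qquad M_{g,N}:=F_0\one_{\{t<T_g(x)\}}-\gamma\one_{\{t<T_{g,N}(x)\}}.
\]
The function $T_{g,N}$ is continuous. Since $T_g\le t_0$ on $[-a,a]$, the function $M_{g,N}$ is supported in $\Pi:=[-a,a]\times[-\theta,t_0]$. It is bounded by $1$, and
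\begin{equation}\label{Mform}
M_{g,N}=(\gamma\chi_N-\kappa)\one_{\{t<T_g(x)\}}\quad\text{a.e. on the part of $\Pi$ where }\chi_N\in\{0,1\}.
\end{equation}
Let $\mathcal E,\mathcal C$ be given by Proposition \ref{P2} for these sets $\Pi$ and $\Sigma$, with $\eta=t_0$. We claim that $g\mapsto\mathcal CM_{g,N}$ has a fixed point in $\mathcal G$ when $N$ is large.

By \eqref{barrier},
\begin{equation}\label{wg}
\HH w_g=-F_0\one_{\{t<T_g(x)\}}-g\qquad\text{in }Q.
\end{equation}
Let $g_k\to g$ in $\mathcal G$. By \eqref{stab} and \eqref{wg}, $F_0\one_{\{t<T_{g_k}\}}\to F_0\one_{\{t<T_g\}}$ in distributions, and hence weakly in $L^2(\Pi)$. Since $F_0\ge\gamma/2$, we may divide by $F_0$. Indicator functions that converge weakly to an indicator function converge strongly, so
\begin{equation}\label{Tconv}
T_{g_k}\to T_g\quad\text{in }L^1(-a,a).
\end{equation}
In particular, $g\mapsto\mathcal CM_{g,N}$ is continuous for each $N$. If moreover $N_k\to\infty$, then \eqref{osc}, \eqref{Mform} and \eqref{Tconv} show that $M_{g_k,N_k}\to0$ weakly. By Proposition \ref{P2}(ii) and the compactness of $\mathcal G$,
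\[
\lim_{N\to\infty}\ \sup_{g\in\mathcal G}\|\mathcal CM_{g,N}\|_{C^1}=0.
\]
For large $N$, the map therefore sends $\mathcal G$ into itself, and Schauder's theorem gives $g\in\mathcal G$ with $g=\mathcal CM_{g,N}$.

For this pair $(g,N)$, let $T:=T_{g,N}$ and $E:=w_g+\mathcal EM_{g,N}-\zeta_+$. The function $E$ is integrable on $Q$. It vanishes for $t<-\theta$ and for $t>2\kappa\sup\Psi_+$, and the latter number is less than $\theta$. We extend $E$ by zero. By \eqref{wg} and Proposition \ref{P2}(i),
\[
\HH E=\gamma(x)\big(\one_{\{t<0\}}-\one_{\{t<T(x)\}}\big).
\]
Lemma \ref{L1} yields
\[
\int_\R\gamma(x)e^{i\xi x}\int_{T(x)}^0e^{\xi^2t}\,dt\,dx=0\qquad\forall\xi\in\R,
\]
and multiplication by $\xi^2$ gives \eqref{M}. The function $T$ is continuous, satisfies $|T|\le\theta$, takes the value $-\theta$, and is $O(e^{-x^2/4})$ by \eqref{barrier}. Thus $\varphi:=\sqrt{\sigma^2-2T}$ has all the required properties.
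\end{proof}

\section{Analytic solutions}

Let $d\ge1$ and let $f$ be as in Theorem \ref{T2}. We take $\theta$ satisfying \eqref{theta} and so small that
\begin{equation}\label{flow}
f(x)\ge c\,e^{-|x|^2/(8\theta)}\quad\text{a.e.}
\end{equation}
The first task is to solve \eqref{M} with a measure in place of $\Gamma_T$. The upper edge of its support should rise with $|x|$, so that any compact set is followed by a time interval in which controls can act far away. Below, $\delta_0$ is the Dirac mass at $t=0$.

\begin{proposition}\label{P4}
Let $\Lambda\ge1/\theta$ be large enough, and set
\[
q(x):=\Lambda+e^{-|x|^2},\qquad D:=\{(x,t);\ -\theta\le t<1/q(x)\}.
\]
There are functions $V,\rho\in L^1(\R^{d+1})$, vanishing outside $D$, such that $\rho$ has a positive lower bound on each compact subset of $D$, and
\[
\HH V=\rho-m\otimes\delta_0,\qquad m(x)=\int\rho(x,t)\,dt\le Ce^{-|x|^2/(8\theta)}.
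\]
\end{proposition}
\begin{proof}
Let $b(x):=\int_0^\theta sK(x,s+\theta)\,ds$, $P:=qb$ and $y(x,t):=(1-tq(x))_+$. Define
\[
V(x,t):=\begin{cases}0&\text{if }t<-\theta,\\ (t+\theta)K(x,t+2\theta)&\text{if }-\theta\le t<0,\\ -4P(x)\,y(x,t)^3&\text{if }t\ge0.\end{cases}
\]
Then $\HH V=\rho-m\otimes\delta_0$, where $m:=\theta K(\cdot,2\theta)+4P$, $\rho=K(x,t+2\theta)$ for $-\theta\le t<0$, and
\[
\tfrac14\rho=3qPy^2+y^3\Delta P-6ty^2\,\nabla P\cdot\nabla q-3ty^2P\Delta q+6t^2yP|\nabla q|^2\qquad\text{for }t\ge0.
\]
The integrability of $V,\rho$ and the bound on $m$ are clear. Since $\int V\,dt=b-P/q=0$, integrating $\HH V$ in $t$ gives $m=\int\rho\,dt$.

It remains to bound $\rho$ from below for $t\ge0$. From $\Delta K\ge-\frac d{2t}K$ and $|\nabla K|=\frac{|x|}{2t}K$, we get
\[
\Delta b\ge-\frac d{2\theta}\,b,\qquad|\nabla b|\le\frac{|x|}{2\theta}\,b.
\]
The functions $(1+|x|)|\nabla q|$ and $\Delta q$ are bounded and do not depend on $\Lambda$, and $q\ge1$. Hence $\Delta P\ge-CP$ and $|\nabla P\cdot\nabla q|\le CP$, with $C$ independent of $\Lambda$. As $t,y\in[0,1]$ on $D\cap\{t\ge0\}$, we obtain $\rho\ge4Py^2(3\Lambda-C')$, with $C'$ independent of $\Lambda$. It suffices to take $3\Lambda>C'$.
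\end{proof}

By \eqref{flow}, there is $c_0>0$ with $c_0m\le f$. Define
\[
\nu_0:=\Gamma_0+c_0\HH V=(f-c_0m)\otimes\delta_0+c_0\rho,\qquad \tau:=1/\Lambda\le\theta.
\]
We say that a triple $(\nu,R,\varphi)$ is {\em admissible} if the following conditions hold:
\begin{enumerate}
\item[(a)] $\nu$ is a nonnegative measure with marginal $f\,dx$, and $\nu-\nu_0$ is supported in a compact subset of $\R^d\times[-\theta,\tau)$;
\item[(b)] $\int\psi_\xi\,d\nu=\int\psi_\xi\,d\Gamma_0$ for all $\xi\in\R^d$;
\item[(c)] $R\ge0$, $\varphi$ is entire, and on $B_R$ we have $\varphi>0$ and $T:=(\sigma^2-\varphi^2)/2\in(-\theta,\tau)$;
\item[(d)] $\nu=\Gamma_T$ over $B_R$.
\end{enumerate}
By Proposition \ref{P4} and Lemma \ref{L1}, $(\nu_0,0,\varphi_0)$ is admissible for every constant $\varphi_0$ close enough to $\sigma$.

\begin{proposition}\label{P5}
Let $(\nu,R,\varphi)$ be admissible and let $\alpha>0$. There is an admissible triple $(\tilde\nu,\tilde R,\tilde\varphi)$ such that $\tilde R\ge R+1$ and
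\begin{equation}\label{close}
|\tilde\varphi(z)-\varphi(z)|\le\alpha\qquad\text{for all }z\in\C^d\text{ with }|z|\le R/3.
\end{equation}
\end{proposition}
\begin{proof}
Choose $\tilde R\ge R+1$ such that $\nu=\nu_0$ outside $B_{\tilde R}\times\R$. Since $1/q<\tau$ everywhere, there is $t_+<\tau$ such that $T<t_+$ on $B_R$ and the restriction $\nu'$ of $\nu$ to $B_{\tilde R}\times\R$ is supported in $\Pi:=B_{\tilde R}\times[-\theta,t_+]$. Let $S_k$ be the functions given by Lemma \ref{L2} for $\nu'$.

We make them analytic by Gaussian convolution, as in Whitney's approximation argument \cite{Wh}. Extend $\sqrt{\sigma^2-2S_k}-\varphi$ from $B_{\tilde R}$ to a continuous function $h_k$ with compact support in $\R^d$. Note that $h_k=0$ on $B_R$. For $s>0$, the function
\[
h_{k,s}(z):=(4\pi s)^{-d/2}\int_{\R^d}\exp\Big(-\frac1{4s}\sum_{j=1}^d(z_j-y_j)^2\Big)h_k(y)\,dy
\]
is entire, and $h_{k,s}\to h_k$ uniformly on $\R^d$ as $s\to0$. Moreover $h_{k,s}\to0$ uniformly on the complex ball $|z|\le R/3$. For $R=0$ this holds because $h_k(0)=0$. For $R>0$ it holds because $\re\sum_j(z_j-y_j)^2\ge R^2/3$ when $|y|\ge R$.

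Set $\varphi_k:=\varphi+h_{k,s_k}$ and $T_k:=(\sigma^2-\varphi_k^2)/2$. If $s_k$ is small enough, then $\varphi_k$ satisfies \eqref{close}, and on $B_{\tilde R}$ we have
\[
\varphi_k>0,\qquad -\theta<T_k<t_+,\qquad |T_k-S_k|\le1/k.
\]
The measures $\mu_k:=\one_{B_{\tilde R}}\Gamma_{T_k}-\nu'$ are supported in $\Pi$, have marginal zero, and tend weakly to $0$.

Let $\eta:=(\tau-t_+)/2$. Since $1/q(x)\to\tau$ as $|x|\to\infty$, there is $R'>\tilde R$ such that
\[
\Sigma:=\{R'\le|x|\le R'+1\}\times[-\theta,t_++\eta]
\]
is a compact subset of $D$. Apply Proposition \ref{P2} to $\Pi$ and $\Sigma$. By part (ii), we can fix $k$ so that $|\mathcal C\mu_k|\le c_0\rho$. Put
\[
\tilde\nu:=\nu+\mu_k+\mathcal C\mu_k=\nu+\HH(\mathcal E\mu_k),\qquad\tilde\varphi:=\varphi_k.
\]
Over $B_{\tilde R}$ we have $\tilde\nu=\Gamma_{T_k}$, and elsewhere $\tilde\nu=\nu_0+\mathcal C\mu_k\ge0$. The marginal is unchanged by Proposition \ref{P2}(iii), and (b) is preserved by Lemma \ref{L1}. Finally, $\tilde\nu-\nu$ is supported in $\Pi\cup\Sigma$. So the new triple is admissible.
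\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Start from an admissible triple $(\nu_0,0,\varphi_0)$ with a constant $\varphi_0\ne\sigma$. Apply Proposition \ref{P5} successively with $\alpha=2^{-n-2}|\varphi_0-\sigma|$, $n\ge0$. We obtain admissible triples $(\nu_n,R_n,\varphi_n)$ with $R_n\ge n$. The sequence $(\varphi_n)$ converges locally uniformly on $\C^d$ to an entire function $\varphi$, which is nonnegative on $\R^d$ and satisfies $\varphi(0)\ne\sigma$.

Let $T_n:=(\sigma^2-\varphi_n^2)/2$ and $T:=(\sigma^2-\varphi^2)/2$. Then $|T_n|\le\theta$ on $B_{R_n}$, and $|T|\le\theta$ on $\R^d$. By (a), (b) and (d),
\[
\Big|\int_{B_{R_n}}\psi_\xi(x,T_n(x))f(x)\,dx-\int\psi_\xi\,d\Gamma_0\Big|\le e^{\theta|\xi|^2}\int_{|x|>R_n}f(x)\,dx.
\]
Dominated convergence gives \eqref{M}. Hence $\varphi$ solves \eqref{I2}, and the bounds on $\varphi$ follow from \eqref{theta}. The only constant solution of \eqref{I2} is $\sigma$, since the characteristic function of $X$ does not vanish near $0$. Therefore $\varphi$ is not constant.
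\end{proof}

\section{Rigidity}

The first part of Theorem \ref{T3} rests on a lower bound for an oscillatory integral.

\begin{lemma}\label{L4}
Let $A$ and $G$ be holomorphic near the disc $|y|\le2r$, with $A(0)\ne0$. Assume that $G(y)=\alpha y^{2m}+O(y^{2m+1})$ for some $\alpha>0$ and some integer $m\ge1$, and that $|G(y)-\alpha y^{2m}|\le\frac\alpha4|y|^{2m}$ on the disc. Let
\[
I(\xi):=\int_{-r}^rA(y)\,e^{i\xi y-\xi^2G(y)}\,dy.
\]
Then there is no $c>0$ such that $I(\xi)=O(e^{-c\xi})$ as $\xi\to+\infty$.
\end{lemma}
\begin{proof}
If $m=1$, dominated convergence gives $\xi I(\xi)\to A(0)\int_\R e^{is-\alpha s^2}ds\ne0$.

Assume $m\ge2$. Put $h:=\xi^{-1/(2m-1)}$ and $\lambda:=\xi h$, so that $\lambda\to\infty$ and $\lambda=o(\xi)$. Then
\[
I(\xi)=h\int_{-r/h}^{r/h}A(hs)\,e^{\lambda\Phi_h(s)}\,ds,\qquad \Phi_h(s):=is-h^{-2m}G(hs),
\]
and $\Phi_h(s)\to\Phi_0(s):=is-\alpha s^{2m}$ locally uniformly on $\C$. Let $s_+$ be the critical point of $\Phi_0$ with argument $\vartheta_0:=\pi/(4m-2)$. Then $s_-:=-\overline{s_+}$ is also critical, and $\Phi_0(s_\pm)=i(1-\frac1{2m})s_\pm$.

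Consider the line $\im s=b$, where $b:=\im s_+>0$, and write its points as $s=be^{i\vartheta}/\sin\vartheta$ with $0<\vartheta<\pi$. The restriction of $\re s^{2m}$ to this line is critical exactly when $\cos((2m-1)\vartheta)=0$. At such a point its value is
\[
-\,b^{2m}\,\frac{\sin((2m-1)\vartheta)}{(\sin\vartheta)^{2m-1}}.
\]
The smallest value occurs only for $\vartheta=\vartheta_0$ and $\vartheta=\pi-\vartheta_0$. Thus $\re\Phi_0$ attains its maximum on the line exactly at $s_\pm$. These maxima are nondegenerate, because $\cos((2m-2)\vartheta_0)>0$.

For small $h$, $\Phi_h$ has critical points $s_\pm(h)$, which depend continuously on $h$ and tend to $s_\pm$. Move the path of integration to the line, bent slightly so that it passes horizontally through $s_\pm(h)$, and join it to $\pm r/h$ by vertical segments. Where $|s|$ is large on this path, and in particular on the vertical segments, we have $\re\Phi_h\le-\frac\alpha4|s|^{2m}$. Laplace's method therefore gives
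\[
I(\xi)=h\lambda^{-1/2}\sum_\pm\big(C_\pm+o(1)\big)e^{\lambda\Phi_h(s_\pm(h))},\qquad C_\pm:=A(0)\Big(\frac{2\pi}{-\Phi_0''(s_\pm)}\Big)^{1/2}\ne0.
\]
The quantity $\lambda\im\big(\Phi_h(s_+(h))-\Phi_h(s_-(h))\big)$ is continuous in $\xi$ and tends to $+\infty$. So the two leading terms have the same argument along some sequence $\xi\to\infty$. Along this sequence $|I(\xi)|\ge e^{-C\lambda}$, and the lemma follows since $\lambda=o(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Suppose that $\varphi$ is not constant and that $|\varphi|$ is minimal at $x_0$. Set
\[
A(y):=\gamma(x_0+y),\qquad G(y):=\tfrac12\big(\varphi(x_0+y)^2-\varphi(x_0)^2\big).
\]
Then $G\ge0$ on $\R$, its zeros are isolated, and the assumptions of Lemma \ref{L4} hold for some small $r>0$. Since $X+\varphi(X)Y$ is Gaussian, there are real numbers $u,v$ such that
\[
\int_\R A(y)\,e^{i\xi y-\xi^2G(y)}\,dy=e^{iu\xi-v\xi^2}\qquad\forall\xi\in\R.
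\]
The left-hand side tends to $0$ at infinity, so $v>0$. It follows that $H_1(x)+H_2(x)=K(x-u,v)$ a.e., where
\[
H_1(x):=\int_{|y|\le r}A(y)K(x-y,G(y))\,dy,\qquad H_2(x):=\int_{|y|>r}A(y)K(x-y,G(y))\,dy.
\]
For complex $z\ne0$ with $|\im z|\le\frac12|\re z|$ and for all $t>0$, we have
\begin{equation}\label{Kc}
|K(z,t)|\le(4\pi t)^{-1/2}e^{-3(\re z)^2/(16t)}\le\frac C{|\re z|}.
\end{equation}
Hence $H_2$, and therefore $H_1$, has a holomorphic extension to $\{|\re x|<3r/4,\ |\im x|<r/8\}$. The integral defining $H_1$ is also holomorphic in $\{|\re x|>r/2,\ |\im x|<r/8\}$, with Gaussian decay as $|\re x|\to\infty$. Indeed, $G$ is bounded on $[-r,r]$, the bound \eqref{Kc} applies for $|y|\le r/4$, and $G$ has a positive lower bound for $r/4\le|y|\le r$.

These extensions agree where they overlap, so $H_1$ extends to the strip $|\im x|<r/8$. Shifting the contour, we find that $I(\xi)=\int e^{i\xi x}H_1(x)\,dx=O(e^{-r\xi/10})$. This contradicts Lemma \ref{L4}.

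(ii) Let $X_1:=\omega\cdot X$ and $Y_1:=\omega\cdot Y$. We first show that $\PP(\varphi(X)>\sigma)>0$. If not, the variables $U:=|X_1+\sigma Y_1|$ and $U':=|X_1+\varphi(X)Y_1|$ have the same law and satisfy $|U-U'|\le\sigma|Y_1|$. Letting $n\to\infty$ in $\E[\min(U,n)-\min(U',n)]=0$, we get $\E(U-U')=0$. But $s\mapsto\E|x+sY_1|$ is strictly increasing on $[0,\infty)$ for every $x$. So $\varphi(X)=\sigma$ a.s., contrary to the assumption.

Consequently there are $\sigma'>\sigma$ and $R>0$ such that $c_1:=\PP(\varphi(X)\ge\sigma',\ |X|\le R)>0$. Choose $\beta\in(0,1)$ with $(1-\beta)\sigma'>\sigma$. For $x>0$, \eqref{I2} gives
\[
c_1\,\PP(\sigma'Y_1>x+R)\le\PP(X_1+\sigma Y_1>x)\le\PP(X_1>\beta x)+\PP\big(\sigma Y_1>(1-\beta)x\big).
\]
As $x\to\infty$, the last term is negligible compared with the left-hand side. This proves the lower bound for large $r=\beta x$, with constants independent of $\omega$. It extends to all $r\ge0$ by monotonicity.
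\end{proof}

\begin{remark}
We do not know whether the function in Theorem \ref{T1} can be taken globally Lipschitz, or of class $C^\infty$, while still tending to $\sigma$ at infinity.
\end{remark}

\end{document}
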